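\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\coAM}{\mathsf{coAM}}
\DeclareMathOperator{\rank}{rank}

\title{Primes via Tangent Spaces: A Short Proof of the Interactive\\ Primality Test for Radical and Cohen--Macaulay Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

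\begin{document}
\maketitle

\begin{abstract}
Deciding whether given integer polynomials generate a prime ideal over $\bC$ is a basic problem of computational algebraic geometry.
Garg, Oliveira and Saxena (STOC 2025) showed, under the Generalized Riemann Hypothesis, that the problem is in $\coAM$ for radical ideals and for equidimensional Cohen--Macaulay ideals, provided the dimension is given.
Most of their proof is spent on effective base change theorems, obtained by cutting down to a curve, projecting to the plane, and factoring over number fields.

In this work we give a short proof that has none of these steps.
Over any algebraically closed field, two zeros lie on no common component exactly when an explicit linear system is solvable.
Koiran's comparison of solvability over $\bC$ with solvability modulo primes extends to systems with any number of additional linear unknowns.
Together, these two facts give the base change theorems directly, in every dimension.

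The protocol is simpler as well: it compares the number of zeros modulo $p$ with the size of one tangent space.
It therefore does not need the dimension for proper radical ideals, and for that class the upper bound improves from $\Sigma_3^p\cap\Pi_3^p$ to $\coAM$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

The first question about the primary decomposition of an ideal $I\subseteq\bC[x_1,\dots,x_n]$ is whether $I$ is already \emph{prime}, that is, whether its quotient ring is an integral domain.
This requires the zero set of $I$ to be irreducible and the quotient ring to have no nonzero nilpotents.
We study this question in the Turing model.

\begin{problem}[Ideal primality testing]\label{prob:main}
The input is an algebraic circuit with integer constants and outputs $f_1,\dots,f_m\in\bZ[x_1,\dots,x_n]$.
Is the ideal $I=(f_1,\dots,f_m)$ of $\bC[x_1,\dots,x_n]$ prime?
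\end{problem}

For $m=1$ this is absolute irreducibility testing, for which see Kaltofen \cite{Kal85,Kal95}.
General ideals can be handled by computing a primary decomposition \cite{GTZ88,EHV92}, with an exponential space bound.
For radical ideals, the algorithm of B\"urgisser and Scheiblechner for counting components \cite{BS07} gives $\mathsf{PSPACE}$.
Recent work places Hilbert's Nullstellensatz and other geometric computations in the counting hierarchy \cite{AGS26,AGOS26}.

Garg, Oliveira and Saxena \cite{GOS25} brought two large cases of Problem~\ref{prob:main} into the polynomial hierarchy, assuming the Generalized Riemann Hypothesis (GRH).
They also showed that both cases are $\mathsf{coNP}$-hard.
Their main theorem and its consequence are as follows.

\begin{theorem}[Interactive protocols for primality, \cite{GOS25}]\label{thm:main}
Assume GRH.
Under the promise that $I$ is radical or equidimensional Cohen--Macaulay, and with $\dim I$ supplied in the input, Problem~\ref{prob:main} is in $\coAM$.
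\end{theorem}

\begin{theorem}[Primality testing in PH, \cite{GOS25}]\label{thm:ph}
Assume GRH.
Under the same promise, and without $\dim I$, Problem~\ref{prob:main} is in $\Sigma_3^p\cap\Pi_3^p$.
\end{theorem}

We give a short proof of both theorems.
It also yields the following improvement.

\begin{theorem}[Radical ideals of unknown dimension]\label{thm:radical}
Assume GRH.
Under the promise that $I$ is a proper radical ideal, and without $\dim I$, Problem~\ref{prob:main} is in $\coAM$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one, and we keep its strategy.
Following Koiran \cite{Koi96}, one reduces the equations modulo primes.
Components are then detected by counting points with the Lang--Weil bound, and the counts are certified by two nested set lower bound protocols.

The difficulty is \emph{base change}.
An irreducible zero set must become reducible modulo only a few primes, and a reducible one must have two components defined over $\Fp$ for many primes.
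In \cite[Sections~3 and~4]{GOS25} dimension zero is treated separately.
In positive dimension the zero set is cut down to a curve by an effective Bertini theorem and projected to the plane in many ways.
The resulting plane curves are factored over a number field, with height bounds at every step.
Dimension and irreducibility are then shown to survive reduction modulo prime ideals of that field.
Elliott and Schost \cite{ES26} have since bounded the primes of bad reduction for Chow forms of equidimensional components; we do not use their result.

Our proof never computes a component.
It expresses the property ``$a$ and $b$ lie on no common component'' by a single system of equations over $\bZ$, whose meaning is the same in every characteristic.
The model for this system is Kaltofen's test for bivariate polynomials \cite{Kal85,Kal95}, which solves a linear system to find a polynomial of small degree vanishing to high order on a branch of a plane curve.
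We apply that idea to the input ideal itself, in any codimension and at any zero.

\paragraph{Summary of contributions.}
\begin{enumerate}
\item We obtain both directions of base change (Theorem~\ref{thm:basechange}) from one statement about linear systems (Theorem~\ref{thm:linear}).
The argument has no Bertini theorem, projection, factorization, Gr\"obner basis, number field, or separate proof that dimension is preserved.
Its height estimates reduce to the trivial bound for a determinant.
\item We give one protocol for reducibility (Protocol~\ref{prot:components}).
It replaces the three used in \cite{GOS25} for finite sets, for components of equal dimension, and for components of different dimensions.
\end{enumerate}

The results we quote are stated in Section~\ref{sec:prelim}.
The substantial ones are B\'ezout's inequality, the effective Nullstellensatz, the effective Lang--Weil bound, and two theorems of Koiran.
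The proof in \cite{GOS25} also depends on a version of each of them, and none of them concerns the behaviour of irreducibility under reduction modulo $p$.

\subsection{Proof overview}

Let $V$ and $V_p$ be the zero sets of $f_1,\dots,f_m$ over $\bC$ and over $\Fpbar$.
After adding a variable for each gate, we may assume that the $f_i$ have degree at most two.

\paragraph{Components by linear algebra.}
Let $a$ be a zero, $\fm_a$ its maximal ideal, and $N=12^n+1$.
By B\'ezout's inequality, a polynomial of degree at most $6^n$ in $I+\fm_a^N$ vanishes on every component through $a$.
By the effective Nullstellensatz, these polynomials have no other common zeros.
So $a$ and another zero $b$ share no component if and only if some such polynomial $g$ has $g(b)=1$.
These conditions involve exponentially many unknowns, but they are linear in all of them except the $2n$ coordinates of $a$ and $b$.

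\paragraph{Base change.}
A linear system is solvable when two ranks agree, and ranks are determined by minors.
This removes the linear unknowns and leaves polynomials of singly exponential degree in $a$ and $b$.
Koiran's method applies to such polynomials.
To get components defined over $\Fp$, we add equations of the same kind saying that $a$ and $b$ are nonsingular.
A nonsingular $\Fp$-point lies on a unique component, which the Frobenius map must then fix.

\paragraph{Putting it all together.}
For large $p$, an irreducible variety has at most $1.1$ times as many $\Fp$-points as its tangent space at any one of them.
If instead two components contain nonsingular $\Fp$-points, the ratio is at least $1.9$ at one of these two points.
Merlin proves that the larger ratio occurs for many primes.
This settles the radical case.
A Cohen--Macaulay ideal may also have a multiple component, which we detect by the Jacobian test of \cite{GOS25}.

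\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $\bK$ is an algebraically closed field and $x=(x_1,\dots,x_n)$.
We write $Z(F)\subseteq\bK^n$ for the zero set of a list $F$ of polynomials, and $\fm_a\subset\bK[x]$ for the ideal of a point $a$.
\emph{Component} means irreducible component over $\bK$, and \emph{reducible} means having at least two components.
The empty set has dimension $-1$.
The zero sets of the input are $V\subseteq\bC^n$ and $V_p\subseteq\Fpbar^{\,n}$.
For $W\subseteq\Fpbar^{\,n}$ we put $W(\Fp)=W\cap\Fp^n$.

The \emph{weight} of an integer polynomial is the sum of the absolute values of its coefficients.
Weight is subadditive and submultiplicative.
Hence a $k\times k$ matrix with entries of degree at most $d$ and weight at most $w$ has a determinant of
\begin{equation}\label{eq:det}
\text{degree at most } kd \quad\text{and}\quad \text{weight at most } (kw)^k .
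\end{equation}
A $0\times 0$ determinant is $1$.

\subsection{Results from complexity theory}

Complexity classes are understood as classes of promise problems.
A public-coin protocol with a constant number of rounds puts a problem in $\AM$, and every problem in $\AM$ agrees on its promise with a language in $\Pi_2^p$ \cite{BM88}.
A \emph{random hash function} is a uniformly random affine map $\{0,1\}^\ell\to\{0,1\}^k$ over $\mathbb{F}_2$.
We use the set lower bound protocol of Goldwasser and Sipser in the following form.

\begin{lemma}[\cite{GS86}]\label{lem:hash}
Let $S\subseteq\{0,1\}^\ell$ and let $h$ be a random hash function with $k$ output bits.
Then $\Pr[0\in h(S)]\le |S|/2^k$ and, if $S\neq\emptyset$, $\Pr[0\notin h(S)]\le 2^k/|S|$.
\end{lemma}

\begin{proof}
The values of $h$ are uniform and pairwise independent.
So $|S\cap h^{-1}(0)|$ has mean $|S|/2^k$ and variance at most its mean.
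Apply the inequalities of Markov and Chebyshev.
\end{proof}

The next theorem plays no part in the test for reducibility.

\begin{theorem}[{\cite[Theorem~4.1]{Koi97}}]\label{thm:dim}
Assume GRH.
Given integer polynomials and an integer $r$, deciding whether their complex zero set has dimension at least $r$ is in $\AM$.
\end{theorem}

\subsection{Algebraic circuits}\label{sec:circuits}

Constants in a circuit are written in binary and count towards its size.
We remove circuits by the usual device.
Make all fan-ins at most two.
For each gate introduce a variable, and an equation expressing that variable in terms of the inputs of the gate.
Finally set the variables of the output gates to zero.

Eliminating the new variables in topological order shows that the new ideal has the same quotient ring as $I$, up to isomorphism.
The dimension, and the properties of being proper, prime, radical, equidimensional or Cohen--Macaulay, depend only on that ring.
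In particular, Theorem~\ref{thm:dim} applies to polynomials given by circuits.
From now on we assume that
\begin{equation}\label{eq:normal}
\deg f_i\le 2,\qquad f_i \text{ has weight at most } 2^s,\qquad 2\le n\le s,\qquad m\le s,
\end{equation}
where the integer $s$ is polynomial in the length of the input.

\subsection{Results from algebraic geometry}\label{sec:ag}

The degree of an algebraic set is the sum of the degrees of its components.

\begin{theorem}[{B\'ezout's inequality, \cite[Theorem~1, Proposition~3]{Hei83}, \cite[Proposition~2.3]{HS80}}]\label{thm:bezout}
Let $W,W'\subseteq\bK^n$ be algebraic sets.
\begin{enumerate}
\item $\deg(W\cap W')\le\deg W\cdot\deg W'$.
\item If $W$ is the zero set of polynomials of degree at most $2$, then $\deg W\le 2^n$.
\item $W$ is the zero set of polynomials of degree at most $\deg W$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Effective Nullstellensatz, \cite[Section~1]{Kol88}}]\label{thm:kollar}
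Let $\nu\ge2$ and $d\ge3$, and let $P_1,\dots,P_k\in\bK[y_1,\dots,y_\nu]$ have degree at most $d$.
If $g$ vanishes on their common zeros, then $g^e=\sum_i h_iP_i$ for some $1\le e\le d^\nu$ and some polynomials $h_i$ with $\deg(h_iP_i)\le(1+\deg g)\,d^\nu$.
\end{theorem}

Let $\cJ=(\partial f_i/\partial x_j)$ be the $m\times n$ Jacobian matrix.
For a zero $a\in\bK^n$ of $f_1,\dots,f_m$, let
\[
\tau(a)=n-\rank\cJ(a)
\]
be the dimension of the tangent space, and let $\cO_a$ be the localization of $\bK[x]/(f_1,\dots,f_m)$ at $\fm_a$.
Every component through $a$ has dimension at most $\tau(a)$.
We call $a$ a \emph{regular zero} if some component through $a$ has dimension exactly $\tau(a)$.
This notion depends on the ideal, and not only on its zero set.

We use the following textbook facts \cite[Section~I.5]{Har77}, \cite[Chapter~10]{Eis95}.
At a regular zero, $\cO_a$ is a regular local ring of dimension $\tau(a)$.
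It is therefore a domain, and $a$ lies on only one component.
If the ideal is radical, every component contains a regular zero.
Lastly, every component of the zero set of $c$ polynomials has dimension at least $n-c$.

\subsection{Results from number theory}

\begin{theorem}[{Effective Lang--Weil bound, \cite[Lemma~2.1, Theorem~7.1]{CM06}}]\label{thm:lw}
Let $W\subseteq\Fpbar^{\,n}$ be an algebraic set defined over $\Fp$, of dimension $r\ge0$ and degree $D$.
Then $|W(\Fp)|\le Dp^r$.
If moreover $W$ is irreducible, $r>0$ and $p>2(r+1)D^2$, then
\[
\bigl|\,|W(\Fp)|-p^r\bigr|\le (D-1)(D-2)\,p^{r-1/2}+5D^{13/3}p^{r-1}.
\]
\end{theorem}

The last result is the estimate behind Koiran's protocol for the Nullstellensatz \cite{Koi96}.
We quote B\"urgisser's version, which does not depend on the number of equations.
Here GRH refers to Dedekind zeta functions, and $\pi(X)$ is the number of primes up to $X$.

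\begin{theorem}[{\cite[p.~64]{Bur00}, see also \cite[Lemma~2]{FPV13}}]\label{thm:koiran}
Assume GRH.
Consider a system of integer polynomial equations in $\nu\ge2$ unknowns, of degree at most $d$ and weight at most $w$, where $d\ge\nu$.
If it has a complex solution, then the number of primes $p\le X$ for which it has a solution over $\Fp$ is at least
\[
\frac{\pi(X)}{d^{O(\nu)}}-\sqrt X\,\log(wX).
\]
\end{theorem}

\section{Linear systems and base change}\label{sec:linear}

This section compares solvability over $\bC$ and modulo $p$ for systems in which most unknowns occur linearly.
The bounds do not depend on the number of linear unknowns.

\begin{definition}\label{def:linear}
Let $B\ge\nu\ge2$ be integers.
A \emph{$(\nu,B)$-system} is a system $M(y)\,v=u(y)$ of at most $B$ equations, where the entries of the matrix $M$ and the vector $u$ lie in $\bZ[y_1,\dots,y_\nu]$ and have degree at most $B$ and weight at most $2^B$.
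Both $y$ and $v$ are unknown, and $v$ may have any finite length.
\end{definition}

A polynomial equation in $y$ alone is the special case of a zero row of $M$.

\begin{theorem}\label{thm:linear}
There is an absolute integer constant $\kappa\ge1$ such that the following holds for every $(\nu,B)$-system and every $T\ge B^{\kappa\nu^2}$.
\begin{enumerate}
\item If the system has no solution over $\bC$, then it has a solution over $\Fpbar$ for at most $T$ primes $p$.
\item Assume GRH. If the system has a solution over $\bC$ and $X\ge T$, then it has a solution over $\Fp$ for at least $\sqrt X$ primes $p\le X$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0\le\rho\le B$, let $\cP_\rho$ be the (possibly empty) set of minors of order $\rho+1$ of $[M\mid u]$.
Over any field and for any value of $y$, a solution $v$ exists if and only if $M(y)$ and $[M\mid u](y)$ have the same rank.
Equivalently, for some $\rho$ and some minor $\mu$ of $M$ of order $\rho$,
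\begin{equation}\label{eq:rank}
\mu(y)\ne0\qquad\text{and}\qquad P(y)=0\ \text{ for all } P\in\cP_\rho .
\end{equation}
By \eqref{eq:det}, all these minors have degree at most $B^2$ and weight at most $2^{2B^2}$.

\emph{Part 1.}
Fix $\rho$ and put $E=(1+B^2)B^{2\nu}$.
Let $A$ be the integer matrix whose columns are the coefficient vectors of all products $y^\alpha P$ of degree at most $E$, where $P\in\cP_\rho$ is nonzero.
It has $R\le(E+1)^\nu=B^{O(\nu^2)}$ rows.
Let $\Delta_\rho$ be a nonzero minor of $A$ of order $\rank A$.
By \eqref{eq:det},
\[
\log_2|\Delta_\rho|\le R\,(2B^2+\log_2R)=B^{O(\nu^2)}.
\]
The columns used by this minor are a basis of the column space of $A$.
By Cramer's rule, every integer vector in that space has coordinates in $\Delta_\rho^{-1}\bZ$ with respect to this basis.

Now let $\mu$ be any minor of $M$ of order $\rho$.
As \eqref{eq:rank} has no complex solution, $\mu$ vanishes on the complex zeros of $\cP_\rho$.
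By Theorem~\ref{thm:kollar} with $d=B^2$, some power $\mu^e$ lies in the column space of $A$.
Hence $\Delta_\rho\,\mu^e$ lies in the ideal of $\bZ[y]$ generated by $\cP_\rho$.
If \eqref{eq:rank} has a solution over $\Fpbar$, evaluating at that solution gives $p\mid\Delta_\rho$.
The integer $\Delta_\rho$ does not depend on $\mu$.
So every prime for which the system is solvable over $\Fpbar$ divides $\Delta_0\Delta_1\cdots\Delta_B$, which has at most $B^{O(\nu^2)}$ prime factors.

\emph{Part 2.}
Choose $\rho$ and $\mu$ such that \eqref{eq:rank} has a complex solution.
Write the inequation as $z\mu(y)=1$ with a new unknown $z$.
The resulting system has $\nu+1$ unknowns, degree at most $B^2+1$, and weight at most $2^{2B^2+1}$.
By Theorem~\ref{thm:koiran} it is solvable over $\Fp$ for at least
\[
\pi(X)/B^{O(\nu)}-\sqrt X\cdot O(B^2+\log X)
\]
primes $p\le X$.
Since $\pi(X)=\Omega(X/\log X)$, this is at least $\sqrt X$ when $X\ge B^{\kappa\nu^2}$ and $\kappa$ is large enough.
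For each of these primes \eqref{eq:rank} holds at some $y\in\Fp^\nu$, so the original system is solvable over $\Fp$.
\end{proof}

\section{Irreducible components and base change}\label{sec:basechange}

We first describe components and regular zeros by linear conditions, and then apply Theorem~\ref{thm:linear}.
Throughout this section,
\[
N=12^n+1 .
\]

\subsection{The components through a point}

In this subsection $\bK$ has arbitrary characteristic, and $I$ denotes the ideal generated by $f_1,\dots,f_m$ in $\bK[x]$.
We will twice use the fact that a polynomial not vanishing at $a$ is invertible modulo $\fm_a^N$.
The first lemma is a multiplicity estimate of a classical kind.

\begin{lemma}\label{lem:vanish}
Let $F$ be a list of polynomials of degree at most $2$, and let $a\in Z(F)$.
If $g\in(F)+\fm_a^N$ and $\deg g\le6^n$, then $g$ vanishes on every component of $Z(F)$ through $a$.
\end{lemma}

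\begin{proof}
Suppose not.
By Theorem~\ref{thm:bezout} there is then an irreducible closed set $C\subseteq Z(F)$ of degree at most $2^n$ with $a\in C$ and $C\not\subseteq Z(g)$.
Take such a $C$ of least dimension.
It is not a point, because $g(a)=0$.

Suppose $\dim C\ge2$.
The set $C\cap Z(g)$ is nonempty and its components have dimension $\dim C-1\ge1$.
So some hyperplane $H$ through $a$ contains none of these components.
Let $C'$ be a component of $C\cap H$ through $a$.
It has dimension $\dim C-1$ and degree at most $2^n$.
It is not contained in $Z(g)$, since otherwise it would be a component of $C\cap Z(g)$ lying in $H$.
This contradicts the choice of $C$.

Thus $C$ is a curve.
On its smooth projective model, $g$ is a nonzero rational function with at most $\deg g\cdot\deg C<N$ poles, counted with multiplicity.
But $F$ vanishes on $C$, so $g$ has a zero of order at least $N$ at any point above $a$.
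A nonzero rational function has as many zeros as poles, which is a contradiction.
\end{proof}

\begin{lemma}[Separating two zeros]\label{lem:separate}
Two points $a,b\in Z(I)$ lie on no common component if and only if there is a polynomial $g$ with
\begin{equation}\label{eq:separate}
\deg g\le6^n,\qquad g\in I+\fm_a^N,\qquad g(b)=1 .
\end{equation}
\end{lemma}

\begin{proof}
If $g$ exists, then no component through $a$ contains $b$, by Lemma~\ref{lem:vanish}.

Conversely, let $W$ be the union of the components through $a$, and suppose $b\notin W$.
By Theorem~\ref{thm:bezout}, some $q$ of degree at most $2^n$ vanishes on $W$ and has $q(b)=1$.
Choose $u$, of any degree, that vanishes on the other components and has $u(a)=1$.
Then $qu$ vanishes on $Z(I)$, so Theorem~\ref{thm:kollar} gives $q^eu^e\in I$ for some $e\le3^n$.
As $u$ is invertible modulo $\fm_a^N$, the polynomial $g=q^e$ satisfies \eqref{eq:separate}.
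\end{proof}

\begin{lemma}[Certifying a regular zero]\label{lem:regular}
A point $a\in Z(I)$ is a regular zero if and only if there are a sublist $F$ of $f_1,\dots,f_m$, of some length $c\ge0$, and a $c\times c$ minor $\delta$ of the Jacobian matrix of $F$, such that
\begin{equation}\label{eq:regular}
\delta(a)\ne0\qquad\text{and}\qquad f_1,\dots,f_m\in(F)+\fm_a^N .
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:regular}.
A component of $Z(F)$ through $a$ has dimension at least $n-c$, and it lies in $Z(I)$ by Lemma~\ref{lem:vanish}.
Since $\delta(a)\ne0$ we have $n-c\ge\tau(a)$.
So $a$ is regular.

Conversely, let $a$ be regular.
Put $c=\rank\cJ(a)$ and choose $F$ and $\delta$ with $\delta(a)\ne0$.
Then $a$ is a regular zero of $F$, so the local ring of $\bK[x]/(F)$ at $a$ is a domain of dimension $n-c$.
Its quotient $\cO_a$ has the same dimension, so the two rings coincide.
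Hence for each $j$ there is $u_j$ with $u_j(a)\ne0$ and $u_jf_j\in(F)$.
Inverting $u_j$ modulo $\fm_a^N$ gives \eqref{eq:regular}.
\end{proof}

\subsection{Reduction modulo primes}

With $s$ as in \eqref{eq:normal} and $\kappa$ as in Theorem~\ref{thm:linear}, we fix for the rest of the paper
\[
t=20\kappa s^4,\qquad T=2^t .
\]

\begin{theorem}[Base change]\label{thm:basechange}
\leavevmode
\begin{enumerate}
\item If $V$ is irreducible, then $V_p$ is reducible for at most $T$ primes $p$.
\item Assume GRH, and suppose that two different components of $V$ contain regular zeros.
Then for every $X\ge T$ there are at least $\sqrt X$ primes $p\le X$ such that two different components of $V_p$ contain regular zeros belonging to $\Fp^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write the conditions of the last two lemmas as a $(2n,B)$-system with $y=(a,b)$.
A membership $g\in(F)+\fm_a^N$ says that there are polynomials $h_f$ of degree less than $N$ with
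\[
g(a+x)\equiv\sum_{f\in F}h_f(x)\,f(a+x)\pmod{(x_1,\dots,x_n)^N}.
\]
Comparing coefficients in $x$ gives at most $N^n\le2^{4s^2}$ equations.
They are linear in the coefficients of $g$ and the $h_f$ taken together.
Their entries are integer polynomials in $a$, of degree at most $6^n$ and weight at most $\max(2^{6^n},2^{s+2})$.
This covers both the unknown polynomial $g$ in \eqref{eq:separate} and the fixed polynomials $f_j$ in \eqref{eq:regular}.
The equation $g(b)=1$ is linear in the coefficients of $g$, and its entries are monomials in $b$ of degree at most $6^n$.
The condition $\delta(a)\ne0$ becomes $\delta(a)z=1$ with a new linear unknown $z$, where $\delta$ has degree at most $n$ and weight at most $(n2^{s+1})^n$.

The two systems below have at most $2m+1$ memberships and $2m+3$ other equations.
We may therefore take $B=2^{5s^2}$, and then $T\ge B^{\kappa(2n)^2}$.

\emph{Part 1.}
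Let $\Sigma$ consist of the equations $f_i(a)=f_i(b)=0$ for all $i$, together with \eqref{eq:separate}.
An algebraic set is reducible exactly when it has two points on no common component.
So by Lemma~\ref{lem:separate}, $\Sigma$ is solvable over $\bK$ exactly when the zero set of $f_1,\dots,f_m$ in $\bK^n$ is reducible.
Apply part 1 of Theorem~\ref{thm:linear}.

\emph{Part 2.}
Fix regular zeros on two different components of $V$.
Each lies on one component only, so they lie on no common component.
Let $(F,\delta)$ and $(F',\delta')$ be the data that Lemma~\ref{lem:regular} provides for them.
Add to $\Sigma$ the conditions \eqref{eq:regular} for $(a,F,\delta)$ and for $(b,F',\delta')$.
The enlarged system is solvable over $\bC$.
By part 2 of Theorem~\ref{thm:linear}, it is solvable over $\Fp$ for at least $\sqrt X$ primes $p\le X$.
In any such solution, $a,b\in\Fp^n$ are regular zeros on different components of $V_p$, by Lemmas~\ref{lem:separate} and~\ref{lem:regular} with $\bK=\Fpbar$.
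\end{proof}

\section{Interactive proofs of non-primality}\label{sec:protocols}

We now turn Theorem~\ref{thm:basechange} into a protocol.
The next lemma provides the gap that Arthur will test.
For $a\in V_p$, the number $\tau(a)$ is computed in characteristic $p$.

\begin{lemma}\label{lem:count}
Let $p>T$ be a prime and let $a\in V_p(\Fp)$.
\begin{enumerate}
\item If $V_p$ is irreducible, then $|V_p(\Fp)|\le1.1\,p^{\tau(a)}$.
\item If $a$ and $b\in V_p(\Fp)$ are regular zeros on different components and $\tau(a)\le\tau(b)$, then $|V_p(\Fp)|\ge1.9\,p^{\tau(a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Frobenius map permutes the components of $V_p$.
If $W$ is the only component through some point of $\Fp^n$, then $W$ is fixed, and hence defined over $\Fp$.
As $\deg W\le2^n$ and $p>T\ge2^{5n+12}$, Theorem~\ref{thm:lw} gives
\[
\left|\frac{|W(\Fp)|}{p^{\dim W}}-1\right|\le\frac{4^n}{\sqrt p}+\frac{5\cdot2^{13n/3}}{p}<0.02 .
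\]
This also holds when $\dim W=0$, since $W$ is then a single point of $\Fp^n$.
Part 1 follows because $\dim V_p\le\tau(a)$.

For part 2, put $r=\tau(a)$.
The estimate applies to the components $W$ through $a$ and $W'$ through $b$, and $\dim W'\ge\dim W=r$.
Their intersection has degree at most $4^n$ and dimension less than $r$, so it has at most $4^np^{r-1}$ points over $\Fp$.
Hence $|V_p(\Fp)|\ge(2\cdot0.98-4^n/p)\,p^r\ge1.9\,p^r$.
\end{proof}

\begin{protocol}[Two components]\label{prot:components}
The input is $f_1,\dots,f_m$, satisfying \eqref{eq:normal}.
Integers below $T^6$, including residues modulo $p$, are written with $6t$ bits.
\begin{description}
\item[Arthur:] Send a random hash function $h_1:\{0,1\}^{6t}\to\{0,1\}^{2t}$.
\item[Merlin:] Send a prime $p$ with $T<p<T^6$ and $h_1(p)=0$, and a point $a\in V_p(\Fp)$.
\item[Arthur:] Reject unless these conditions hold.
Compute $r=\tau(a)$ and the least $k$ with $2^k\ge2^{10}p^{20r}$.
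Send a random hash function $h_2:\{0,1\}^{120nt}\to\{0,1\}^k$.
\item[Merlin:] Send a tuple $z\in V_p(\Fp)^{20}$ with $h_2(z)=0$.
\item[Arthur:] Accept if $z$ satisfies these two conditions, and reject otherwise.
\end{description}
\end{protocol}

Arthur tests $p$ for primality \cite{AKS04}, evaluates quadratic polynomials modulo $p$, and computes one rank.
All of this takes polynomial time.
The large systems of Section~\ref{sec:basechange} occur only in the analysis.

\begin{theorem}\label{thm:components}
If $V$ is irreducible, then Protocol~\ref{prot:components} accepts with probability at most $1/3$, whatever Merlin does.
If two different components of $V$ contain regular zeros and GRH holds, then Merlin can make it accept with probability at least $2/3$.
\end{theorem}

\begin{proof}
Suppose that $V$ is irreducible.
By Theorem~\ref{thm:basechange} and Lemma~\ref{lem:hash}, with probability at least $1-T/T^2$ the function $h_1$ vanishes at no prime for which $V_p$ is reducible.
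In that case $V_p$ is irreducible for every valid reply $(p,a)$.
Lemma~\ref{lem:count} then gives
\[
|V_p(\Fp)|^{20}\le1.1^{20}p^{20r}<2^3p^{20r}\le2^{k-7},
\]
so a valid $z$ exists with probability at most $2^{-7}$.
Arthur accepts with probability at most $1/T+2^{-7}<1/3$.

Now suppose that two components contain regular zeros.
Part 2 of Theorem~\ref{thm:basechange} with $X=T^6$ provides at least $T^3-T$ primes between $T$ and $T^6$.
By Lemma~\ref{lem:hash}, $h_1$ vanishes at one of them except with probability at most $T^2/(T^3-T)\le2/T$.
Merlin sends this prime, and whichever of its two regular zeros has the smaller value of $\tau$.
Lemma~\ref{lem:count} gives
\[
|V_p(\Fp)|^{20}\ge1.9^{20}p^{20r}>2^{18}p^{20r}>2^{k+7},
\]
so a valid $z$ exists except with probability at most $2^{-7}$.
Arthur rejects with probability at most $2/T+2^{-7}<1/3$.
\end{proof}

\subsection{Radical ideals}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
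If $I$ is prime, then $V$ is irreducible.
If $I$ is proper, radical and not prime, then $V$ has at least two components, and each contains a regular zero.
By Theorem~\ref{thm:components}, Protocol~\ref{prot:components} puts non-primality in $\AM$.
\end{proof}

\subsection{Equidimensional Cohen--Macaulay ideals}

It remains to detect a component without regular zeros.
For this we use the determinant test of \cite[Section~5.2]{GOS25}, and include its proof.

\begin{protocol}[Non-primality]\label{prot:full}
The input is $f_1,\dots,f_m$ and $r=\dim I\ge0$.
Put $c=n-r$ and $\ell=c(m+n)$.
Let $Y$ and $Y'$ be matrices of new variables, of sizes $c\times m$ and $n\times c$, and let $\Phi=\det(Y\cJ Y')$.
Merlin chooses one of the following tests, and Arthur returns its outcome.
\begin{description}
\item[Test A:] Run Protocol~\ref{prot:components}.
\item[Test B:] Use Theorem~\ref{thm:dim} to verify that $Z(f_1,\dots,f_m,\Phi)\subseteq\bC^{n+\ell}$ has dimension at least $r+\ell$.
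\end{description}
\end{protocol}

Arthur can construct a circuit for $\Phi$ in polynomial time \cite{Ber84}.

\begin{theorem}\label{thm:cm}
Assume GRH.
Suppose that $I$ has no embedded primes and that all components of $V$ have dimension $r\ge0$.
If $I$ is prime, then Protocol~\ref{prot:full} accepts with probability at most $1/3$.
Otherwise Merlin can make it accept with probability at least $2/3$.
\end{theorem}

\begin{proof}
A point $a\in V$ fails to be regular exactly when $\rank\cJ(a)<c$, that is, when $\Phi(a,Y,Y')$ is the zero polynomial in $Y,Y'$.
The components of $V\times\bC^\ell$ are the sets $W\times\bC^\ell$, for $W$ a component of $V$, and they have dimension $r+\ell$.
The claim in Test B holds exactly when $\Phi$ vanishes on one of them.
It is therefore equivalent to the existence of a component of $V$ with no regular zero.

If $I$ is prime, then $V$ is irreducible and has a regular zero.
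So each test accepts with probability at most $1/3$.

Suppose that $I$ is not prime.
If some component has no regular zero, Merlin chooses Test B.
If two components contain regular zeros, he chooses Test A.
In the only remaining case, $V$ is irreducible and has a regular zero $a$.
As there are no embedded primes, $I$ is then primary.
So every zero divisor of $\bC[x]/I$ is nilpotent, and in particular vanishes at $a$.
The map $\bC[x]/I\to\cO_a$ is therefore injective.
Since $\cO_a$ is a domain, $I$ is prime, a contradiction.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that non-primality is in $\AM$.
If the given dimension is $-1$, then $I=(1)$ is not prime and Arthur accepts.
Otherwise he runs Protocol~\ref{prot:full}.
Theorem~\ref{thm:cm} applies to every prime ideal.
It also applies to every equidimensional Cohen--Macaulay ideal, since a Cohen--Macaulay ring has no embedded primes \cite[Corollary~18.10]{Eis95}.
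Finally, if $I$ is radical and not prime, Merlin succeeds with Test A, as in the proof of Theorem~\ref{thm:radical}.
Note that Arthur need not know which of the two promises holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ph}]
By Theorem~\ref{thm:dim}, $\dim I$ can be found with $n+1$ queries to a $\Pi_2^p$ oracle.
By Theorem~\ref{thm:main}, one more query decides primality.
So the problem is in $\mathsf{P}^{\Pi_2^p}\subseteq\Sigma_3^p\cap\Pi_3^p$.
\end{proof}

\section{Conclusion \& open problems}

The base change theorems behind the primality test of \cite{GOS25} follow from a description of components by linear equations that is valid in every characteristic.
Measuring the number of zeros against a tangent space then gives one protocol for all dimensions.
We end with two questions.

\begin{itemize}
\item The dimension of a proper ideal is used only in Test B.
Is primality in $\coAM$ for proper equidimensional Cohen--Macaulay ideals of unknown dimension?
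\item Part 1 of Theorem~\ref{thm:basechange} holds for arbitrary equations, but Protocol~\ref{prot:components} may miss a component that has no regular zero.
Is irreducibility of an arbitrary complex algebraic set, given by integer equations, decidable in the polynomial hierarchy under GRH?
\end{itemize}

\end{document}
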